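\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Centroid bodies and the sharp order in the comparison of volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ and $L$ be origin-symmetric convex bodies in $\R^n$ whose polar $p$-centroid bodies satisfy $\Gamma_p^*K\subset\Gamma_p^*L$. We show that, up to absolute constants, the largest possible value of $\ln(\vol(L)/\vol(K))$ is $n^2(n+p-3)_+^2/(n+p)^3$, for all $n\ge2$ and all $p>-1$. The theorems of Lutwak, Grinberg--Zhang and Yaskin--Yaskina determine when this value is zero.
\end{abstract}

\maketitle

\section{Introduction}

For an origin-symmetric star body $K$ in $\R^n$, $n\ge 2$, and a number $p>-1$, the polar $p$-centroid body $\Gamma_p^*K$ is the star body with Minkowski functional
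$$\|\xi\|_{\Gamma_p^*K}=\left(\frac1{\vol(K)}\int_K|(x,\xi)|^p\,dx\right)^{1/p},\qquad \xi\in\R^n,$$
where for $p=0$ one takes the geometric mean. If $p\ge1$, this is the support function of the $p$-centroid body $\Gamma_pK$. Suppose that
\begin{equation}\label{incl}
\Gamma_p^*K\subset\Gamma_p^*L.
\end{equation}
How much larger than $\vol(K)$ can $\vol(L)$ be?

If $(\R^n,\|\cdot\|_K)$ embeds in $L_p$, then $\vol(L)\le\vol(K)$. This was proved by Lutwak \cite{L} for $p=1$, by Grinberg and Zhang \cite{GZ} for $p>1$, and by Yaskin and Yaskina \cite{YY} for $-1<p<1$. The same papers contain counterexamples in the absence of an embedding. For convex bodies they give the following picture (see the introduction of \cite{YY}).

{\it If $n+p\le3$, then every $n$-dimensional normed space embeds in $L_p$, so \eqref{incl} implies $\vol(L)\le\vol(K)$. If $n+p>3$, there are origin-symmetric convex bodies in $\R^n$ that satisfy \eqref{incl} and have $\vol(L)>\vol(K)$.}

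Later Bobkov, Klartag and Koldobsky \cite{BKK} and Koldobsky, Paouris and Zvavitch \cite{KPZ} obtained comparison theorems for moments of positive order in which the embedding is replaced by a distance from $K$ to the unit balls of subspaces of $L_p$.

In this paper we drop the embedding hypothesis and find the order of the resulting loss. Let $V(n,p)$ be the supremum of $\vol(L)/\vol(K)$ over all origin-symmetric convex bodies satisfying \eqref{incl}. Let $V^*(n,p)$ be the same supremum when $K$ is convex and $L$ is any origin-symmetric star body. Our main result, Theorem \ref{main}, is as follows.

{\it There are absolute constants $c,C>0$ such that for all $n\ge2$ and $p>-1$}
\begin{equation}\label{result}
c\,\frac{n^2(n+p-3)_+^2}{(n+p)^3}\le\ln V(n,p)\le\ln V^*(n,p)\le C\,\frac{n^2(n+p-3)_+^2}{(n+p)^3}.
\end{equation}

The formula describes three kinds of behavior.
\newline (i) If $n\in\{2,3,4\}$ and $p=3-n+\eps$ with $\eps>0$ small, then $V(n,p)-1$ is of order $\eps^2$.
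\newline (ii) If $p\le n$ and $n+p-3$ is bounded below by a positive constant, then $V(n,p)$ is exponential in $n$.
\newline (iii) If $p\ge n$, then $\vol(L)\le e^{9n^2/p}\,\vol(K)$, and the order of the exponent cannot be improved.

The main new points are the upper and lower bounds in (i) and (iii). In (iii), the usual approximation of the norm by means of a net in the polar body would lose a factor $\ln(2p/n)$ in the exponent. The upper bound in (ii) is a short consequence of known theorems, above all the solution of the slicing problem by Klartag and Lehec \cite{KL}.

We do not find the exact value of $V(n,p)$. For $p=2$ this amounts to maximizing the isotropic constant among symmetric convex bodies (cf.\ \cite{MP}), where the cube is conjectured to be extremal; see \cite{KM} for the present state of that problem. By Corollary \ref{rate}, the conjecture would give $\lim_n V(n,p)^{1/n}=\sqrt{\pi e/6}$ for all $-3/4\le p\le2$.

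\section{Volume estimates for $-1<p\le2$.}

All bodies below are origin-symmetric, and we always write
$$m=n+p.$$
The radial function $\rho_K=1/\|\cdot\|_K$ of a star body is positive and continuous on $S^{n-1}$. We denote by $B$ the Euclidean unit ball, by $\sigma$ the uniform probability measure on $S^{n-1}$, and by $X_K$ a random vector uniformly distributed in $K$. The letters $G$ and $g$ stand for a standard Gaussian vector in $\R^n$ and a standard Gaussian variable. Unless stated otherwise, the positive constants $c,C$ and those implied by $O(\cdot)$ are absolute.

For a random variable $Y$ put $\|Y\|_p=(\E|Y|^p)^{1/p}$ and $\|Y\|_0=\exp\E\ln|Y|$. Then \eqref{incl} means that $\|(X_L,\xi)\|_p\le\|(X_K,\xi)\|_p$ for all $\xi$.

We say that a star body $D$ {\it embeds in $L_p$}, $p\ne0$, if
$$\|x\|_D^p=\int_{S^{n-1}}|(x,\xi)|^p\,d\mu(\xi)$$
for a finite positive measure $\mu$. It embeds in $L_0$ if $\ln\|x\|_D=\int\ln|(x,\xi)|\,d\mu(\xi)+\mathrm{const}$ for a probability measure $\mu$. These properties, as well as \eqref{incl}, are preserved by invertible linear maps.

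The first part of the next lemma is the argument of \cite{L}, \cite{GZ}, \cite{YY} applied to an auxiliary body, as in \cite{KPZ}. The second part, which rests on the proof of Hoeffding's lemma, shows that the loss is quadratic in the distance from $K$ to that body.

\begin{Lem}\label{compare}
Let $p>-1$, let $K,L$ be star bodies satisfying \eqref{incl}, and let $D$ embed in $L_p$. Then
\begin{equation}\label{basic}
\vol(L)\le(m/n)^{n/p}\,\big\|\,\|X_K\|_D\big\|_p^n\,\vol(D),
\end{equation}
where $(m/n)^{n/p}=e$ if $p=0$. If $aK\subset D\subset ae^\delta K$ for some $a>0$, then
$$\ln\frac{\vol(L)}{\vol(K)}\le\frac{nm\delta^2}8.$$
\end{Lem}

\begin{proof}
Integrating the inequality between the $p$-th (or logarithmic) moments against the measure of $D$ gives $\big\|\|X_L\|_D\big\|_p\le\big\|\|X_K\|_D\big\|_p$. Let $\vol(L)=r^n\vol(D)$. Since $\mathbb P(\|X_L\|_D\le t)\le(t/r)^n$, we have $\big\|\|X_L\|_D\big\|_p\ge r(n/m)^{1/p}$. This proves \eqref{basic}.

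Put $Y=\ln(\|X_K\|_D/\|X_K\|_K)$ and $\Lambda(t)=\ln\E e^{tY}$. In polar coordinates \eqref{basic} reads
$$\ln\frac{\vol(L)}{\vol(K)}\le n\left(\frac{\Lambda(p)}p-\frac{\Lambda(-n)}{-n}\right).$$
Now $\Lambda''(t)$ is the variance of a variable with values in an interval of length $\delta$, so it is at most $\delta^2/4$. Hence the derivative of $\Lambda(t)/t=\int_0^1\Lambda'(ut)\,du$ is at most $\delta^2/8$, and the second claim follows.
\end{proof}

The isotropic constant of a convex body is defined by $L_K^{2n}=\det\mathrm{Cov}(X_K)/\vol(K)^2$. It is bounded by an absolute constant \cite{KL}; Kipp and Milman \cite{KM} give a short proof that $L_K<1/e$ for symmetric bodies. We will also use the following form of Stirling's formula:
\begin{equation}\label{stirling}
\frac c{\sqrt n}(2\pi e)^{n/2}\le n^{n/2}\vol(B)\le\frac1{\sqrt{\pi n}}(2\pi e)^{n/2}.
\end{equation}

\begin{Thm}\label{upsmall}
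Let $-1<p\le2$ and $n+p>3$. If a convex body $K$ and a star body $L$ satisfy \eqref{incl}, then $\vol(L)\le(\sqrt{2\pi e}\,L_K)^n\vol(K)$.
\end{Thm}

\begin{proof}
We may assume that $\vol(K)=1$ and that $\mathrm{Cov}(X_K)$ is a multiple of the identity. Then $\big\||X_K|\big\|_p\le\big\||X_K|\big\|_2=\sqrt nL_K$. By \eqref{basic} with $D=B$ and \eqref{stirling}, it suffices to check that $(1+p/n)^{2n/p}\le\pi n$. The left side decreases in $p/n$. So it is at most $(3/2)^4<2\pi$ if $n=2$, at most $e^2<3\pi$ if $n=3$, and at most $(4/3)^8<4\pi$ if $n\ge4$.
\end{proof}

We turn to lower bounds. Given any convex bodies $K$ and $L$, we can dilate $L$ so that \eqref{incl} holds. This gives
\begin{equation}\label{Delta}
\ln V(n,p)\ge\Delta_p(K,L):=\ln\frac{\vol(L)}{\vol(K)}+n\min_{\xi\in S^{n-1}}\ln\frac{\|(X_K,\xi)\|_p}{\|(X_L,\xi)\|_p}.
\end{equation}
For $p\ne0$, in polar coordinates,
\begin{equation}\label{polar}
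\Delta_p(K,L)=\frac mp\ln\frac{\vol(L)}{\vol(K)}+\min_{\xi\in S^{n-1}}\frac np\ln\frac{\int\rho_K^m(\theta)|(\theta,\xi)|^p\,d\theta}{\int\rho_L^m(\theta)|(\theta,\xi)|^p\,d\theta}.
\end{equation}
Recall that $G$ has the law of $R_{n+2}X_B$, where $R_k^2$ is an independent $\chi^2$ variable with $k$ degrees of freedom. Since $\|R_{n+2}\|_p\ge\|R_{n+2}\|_{-2}=\sqrt n$,
\begin{equation}\label{ball}
\|(X_B,\xi)\|_p\le\|g\|_p/\sqrt n,\qquad \xi\in S^{n-1},\ p>-1.
\end{equation}
As in Ball's counterexample to the Busemann--Petty problem \cite{B2}, we first compare the cube with the ball.

\begin{Thm}\label{lowsmall}
We have $V(n,p)\ge cn^{-1/2}(\pi e/6)^{n/2}$ for $-3/4\le p\le2$, and $V(n,p)\ge cn^{-1/2}\,1.01^n$ for $-1<p\le0$.
\end{Thm}

\begin{proof}
Let $K=[-\frac12,\frac12]^n$, $L=B$ and $|\xi|=1$. The sharp Khinchin inequality for uniform variables says that $\|(X_K,\xi)\|_p\ge\|g\|_p/\sqrt{12}$ for $-3/4\le p\le2$. See \cite{LO} for $p\ge1$, \cite{CGT} for $0<p<1$ and \cite{CKT} for $p<0$; the case $p=0$ follows by continuity. The first bound now follows from \eqref{stirling}, \eqref{Delta} and \eqref{ball}.

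By \cite{B1} the density of $(X_K,\xi)$ is at most $\sqrt2$. Thus $\|(X_K,\xi)\|_p\ge\|U\|_p/\sqrt8$, where $U$ is uniform on $[-1,1]$. For $p\le0$ we have $\|U\|_p=\|g\|_p/\|R_3\|_p\ge\|g\|_p/\|R_3\|_0$. Here $\|R_3\|_0^2=e^{2-\gamma}/2<2.08$, with $\gamma$ Euler's constant. Since $2\pi e/(8\cdot2.08)>1.01^2$, the second bound follows in the same way.
\end{proof}

\begin{Cor}\label{rate}
For $-3/4\le p\le2$,
$$\sqrt{\pi e/6}\le\liminf_{n\to\infty}V(n,p)^{1/n}\le\sup_nV^*(n,p)^{1/n}\le\sqrt{2\pi e}\,\sup_KL_K,$$
where $K$ runs over the symmetric convex bodies of all dimensions.
\end{Cor}

\section{Volume estimates for $p$ close to $3-n$.}

We need the embedding theorems at the critical exponent $p=3-n$. A convex body in $\R^2$ embeds in $L_1$ (see \cite[Chapter 6]{K}), and a convex body in $\R^3$ embeds in $L_0$ \cite{KKYY}. A convex body $K$ in $\R^4$ is an intersection body \cite{Z}, \cite{GKS}. This means that there is a finite positive measure $\mu$ on $S^3$ such that for all Schwartz functions $\phi$
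\begin{equation}\label{intersection}
\int_{\R^4}\|y\|_K^{-1}\phi(y)\,dy=\int_{S^3}\Big(\int_{\xi^\perp}\phi\Big)d\mu(\xi).
\end{equation}
We show that a small increase of the exponent costs only a small distortion.

\begin{Thm}\label{upcrit}
There is an absolute constant $\eps_0\in(0,1/2]$ with the following property. If $n\in\{2,3,4\}$, $p=3-n+\eps$ and $0<\eps\le\eps_0$, then for every convex body $K$ in $\R^n$ there is a star body $D$ that embeds in $L_p$ and satisfies $K\subset D\subset e^{C\eps}K$. Consequently, $\ln V^*(n,p)\le C\eps^2$.
\end{Thm}

\begin{proof}
By John's theorem we may assume that $|x|\le\|x\|_K\le2|x|$. It is enough to find $D$ such that $\ln\|x\|_D-\ln\|x\|_K$ is constant up to $O(\eps)$ on the sphere. A dilate of $D$ is then the required body, and Lemma \ref{compare} gives the last claim. In the estimates below $|x|=1$.

Let $n=2$ and $\|x\|_K=\int|(x,\xi)|\,d\mu(\xi)$. Averaging over $x$ gives $\mu(S^1)\le\pi$. Put $\|x\|_D^p=\int|(x,\xi)|^p\,d\mu(\xi)$. Since $0\le t-t^{1+\eps}\le\eps$ on $[0,1]$, we get $\|x\|_D^{1+\eps}=\|x\|_K+O(\eps)$, as needed.

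For $n=3,4$ we use the bound
\begin{equation}\label{inverse}
\E|x+tG|^{-2}\le C\min(1,t^{-2}),\qquad t>0.
\end{equation}
It holds because $|y|^{-2}$ is locally integrable, the density of $x+tG$ is bounded on $\frac12B$ uniformly in $t$, and the density of $x/t+G$ is bounded everywhere.

Let $n=3$, and let $\mu$ be the measure of the embedding of $K$ in $L_0$. Define
$$F(x)=\eps^2\int_0^\infty t^{\eps-1}\,\E\big[\ln\|x+tG\|_K-\ln\|tG\|_K\big]\,dt.$$
The expectation equals $\int h((x,\xi)/t)\,d\mu(\xi)$, where $h(u)=\E\ln|u+g|-\E\ln|g|$. The function $h$ is even and nonnegative, it is $O(u^2)$ at zero, and it grows logarithmically. Hence $F(x)=c_\eps\int|(x,\xi)|^\eps d\mu(\xi)$ with $0<c_\eps<\infty$.

Put $b=\E\ln\|G\|_K=O(1)$. By \eqref{inverse} and the inequality $|\ln u-\ln v|\le|u-v|(u^{-1}+v^{-1})$, the expectation in the definition of $F$ is $\ln\|x\|_K-\ln t-b+O(t)$ for $t\le1$, and $O(1/t)$ for $t\ge1$. Therefore
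$$F(x)=1+\eps(\ln\|x\|_K-b)+O(\eps^2),$$
and we take $\|x\|_D=F(x)^{1/\eps}$.

Let $n=4$. Define
$$F(x)=\eps\int_0^\infty t^{\eps-1}\,\E\|x+tG\|_K^{-1}\,dt.$$
By \eqref{intersection} the expectation equals $(2\pi)^{-1/2}t^{-1}\int e^{-(x,\xi)^2/(2t^2)}d\mu(\xi)$. Thus $F(x)=c_\eps\int|(x,\xi)|^{\eps-1}d\mu(\xi)$ with $0<c_\eps<\infty$. By \eqref{inverse} the same expectation is $\|x\|_K^{-1}+O(t)$ for $t\le1$, and $O(1/t)$ for $t\ge1$. So $F$ is continuous on the sphere and $F(x)=\|x\|_K^{-1}+O(\eps)$. We take $\|x\|_D=F(x)^{1/(\eps-1)}$.
\end{proof}

To see that $\eps^2$ is the right order we need a quantitative form of the perturbation argument of \cite{L}, \cite{GZ}, \cite{YY}. Let $Q=[-1,1]^n$.

\begin{Lem}\label{perturb}
Let $p>-1$, $p\ne0$, $m\le4$ and $0<a\le1$. Suppose that $v$ is an even function on $S^{n-1}$ with $\|v\|_{C^2}\le1$ such that
$$\frac1p\int v(\theta)|(\theta,\xi)|^p\,d\theta\ge0\quad\text{for all }\xi\in S^{n-1},\qquad \frac1p\int v(\theta)\|\theta\|_Q^p\,d\theta\le-a.$$
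Then $\ln V(n,p)\ge ca^2$.
\end{Lem}

\begin{proof}
Define $L$ and $K$ by
$$\|x\|_L=\|x\|_Q+\eta|x|,\qquad \rho_K^m=\rho_L^m+\delta v\quad\text{on }S^{n-1},$$
where $\eta=c_1a$, $\delta=c_2\eta$, and $c_1,c_2$ are small absolute constants. Since $|\,\|\theta\|_L^p-\|\theta\|_Q^p|\le C|p|\eta$, we can choose $c_1$ so that $\frac1p\int v(\theta)\|\theta\|_L^p\,d\theta\le-a/2$.

We check that $K$ is convex. Near a given point of the sphere, $\|x\|_L$ is the maximum of some of the functions $N(x)=\pm x_i+\eta|x|$, each of which exceeds $1/(2\sqrt n)$ there. So $\|x\|_K$ is locally the maximum of the corresponding functions
$$\widetilde N(x)=\big(N(x)^{-m}+\delta|x|^{-m}v(x/|x|)\big)^{-1/m}.$$
At a unit vector $x$, the Hessian of $N$ is $\eta$ times the projection onto $x^\perp$. The Hessian of $\widetilde N$ differs from it by $O(\delta)$ and, by homogeneity, annihilates $x$. It is therefore positive semidefinite if $c_2$ is small. Thus $\|\cdot\|_K$ is locally convex away from the origin, and hence convex.

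Put $s=n/m$, so that $s-1=-p/m$. By Taylor's formula,
$$n\,\vol(K)=\int(\rho_L^m+\delta v)^s\,d\theta=n\,\vol(L)+s\delta\int v(\theta)\|\theta\|_L^p\,d\theta+O(|p|\delta^2).$$
For small $c_2$ this gives $\frac1p(\vol(L)-\vol(K))\ge ca^2$. Both volumes lie between positive absolute constants, so the first term in \eqref{polar} is at least $ca^2$. The second term is nonnegative by the assumption on $v$.
\end{proof}

The computation in the next proof is an averaged form of the formula of Gardner, Koldobsky and Schlumprecht \cite{GKS} for fractional derivatives of parallel section functions.

\begin{Thm}\label{lowcrit}
If $n\in\{2,3,4\}$, $p=3-n+\eps$ and $0<\eps\le1/2$, then $\ln V(n,p)\ge c\eps^2$.
\end{Thm}

\begin{proof}
We use the Fourier transform of $|t|^q$, $-1<q<2$ (see \cite[Chapter 2]{K}). If $\phi$ is an even Schwartz function on $\R$ vanishing near zero, then
\begin{equation}\label{FT}
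\int_\R|t|^q\hat\phi(t)\,dt=-2\Gamma(1+q)\sin\frac{\pi q}2\int_\R|t|^{-1-q}\phi(t)\,dt.
\end{equation}
Fix a nonzero even smooth function $\psi\ge0$ with compact support in the open set $\{y:|y_1|>|y_2|+\dots+|y_n|\}$, and put
$$v(\theta)=-\int_0^\infty r^{m-1}\hat\psi(r\theta)\,dr.$$
Then $v$ is even and $\|v\|_{C^2}\le C$. The integral of $\hat\psi$ over the hyperplane $(x,\xi)=t$ is $(2\pi)^{n-1}\hat\phi(t)$, where $\phi(t)=\psi(t\xi)\ge0$. So by \eqref{FT}
$$\frac1p\int v(\theta)|(\theta,\xi)|^p\,d\theta=-\frac1p\int_{\R^n}\hat\psi(x)|(x,\xi)|^p\,dx\ge0.$$

Let $A_y$ be the density of the image of Lebesgue measure on $Q$ under $x\mapsto(x,y)$, and let $A=\int A_y\,\psi(y)\,dy$. We have $A_y(t)\le2^{n-1}/|y_1|$, with equality when $|t|<|y_1|-|y_2|-\dots-|y_n|$. Thus $A$ is even, compactly supported and constant near zero, with $A\le A(0)$ and $A(0)>0$. By Fubini's theorem,
$$\int_{rQ}\hat\psi(x)\,dx=r^n\hat A(r).$$
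Since $\int_{\R^n}\hat\psi=0$, this decays rapidly as $r\to\infty$, and so $A$ is smooth.

Write $(\|x\|_Q^p-1)/p=\int_0^\infty r^{p-1}(\mathbf 1_{r<\|x\|_Q}-\mathbf 1_{r<1})\,dr$ and use $\int\hat\psi=0$ again. Then apply \eqref{FT} to $A''$ and integrate by parts twice. We obtain
\begin{align*}
\frac1p\int v(\theta)\|\theta\|_Q^p\,d\theta
&=\int_0^\infty r^{2+\eps}\hat A(r)\,dr=-\frac12\int_\R|r|^\eps\,\widehat{A''}(r)\,dr\\
&=\Gamma(3+\eps)\sin\frac{\pi\eps}2\int_\R\frac{A(t)-A(0)}{|t|^{3+\eps}}\,dt\le-c\eps,
\end{align*}
because $A$ does not depend on $\eps$. It remains to apply Lemma \ref{perturb} to $v/C$.
\end{proof}

\section{Volume estimates for $p\ge2$.}

Let $2\le p\le n$. The $L_p$ Busemann--Petty centroid inequality \cite{LYZ} for a star body $L$, and the estimate of Paouris \cite{P} for a convex body $K$ (see also \cite[Chapter 5]{BGVV}), give
$$\vol(\Gamma_pL)\ge\big(c\sqrt{p/n}\big)^n\vol(L),\qquad \vol(\Gamma_pK)\le\big(C\sqrt{p/n}\,L_K\big)^n\vol(K).$$
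Since \eqref{incl} means $\Gamma_pL\subset\Gamma_pK$, and $L_K$ is bounded,
\begin{equation}\label{upmiddle}
\ln V^*(n,p)\le Cn,\qquad 2\le p\le n.
\end{equation}

For larger $p$ we construct an $L_p$-norm that dominates $\|\cdot\|_K$ everywhere and is close to it on average. The result is an analytic relative of the economic cap covering theorem \cite{BL}. The use of barycenters of tilted measures is modeled on the logarithmic Laplace transform, as in \cite{Kl}.

\begin{Thm}\label{uplarge}
Let $p\ge n$. Every convex body $K$ in $\R^n$ contains a convex body $D$ that embeds in $L_p$ and satisfies
$$\int_K\|x\|_D^p\,dx\le e^{9n}\int_K\|x\|_K^p\,dx.$$
Consequently, $\ln V^*(n,p)\le9n^2/p$.
\end{Thm}

\begin{proof}
Let $\nu$ be the law of $X_K/\|X_K\|_K$, and put
$$N(\xi)=\Big(\int|(x,\xi)|^p\,d\nu(x)\Big)^{1/p}.$$
This is a smooth strictly convex norm. Let $N^*$ be its dual. For $y\ne0$ let $\xi_y$ be the unique vector with $N(\xi_y)=1$ and $(y,\xi_y)=N^*(y)$; it depends continuously on $y$. Define
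$$\Phi(x)=\int|(x,\xi_y)|^p\,d\nu(y).$$
By Fubini's theorem $\int\Phi\,d\nu=1$. We will prove that
\begin{equation}\label{claim}
\Phi(x)\ge e^{-9n}\|x\|_K^p.
\end{equation}
Then $\|x\|_D^p=e^{9n}\Phi(x)$ defines the required body. Since $\E\|X_K\|_K^p=n/m$, inequality \eqref{basic} gives $\vol(L)\le e^{9n^2/p}\vol(D)\le e^{9n^2/p}\vol(K)$.

It suffices to prove \eqref{claim} at a point $b$ with $N^*(b)=1$. Let $\xi=\xi_b$, and consider the hyperplane $P=\{v:(v,\xi)=1\}$, which contains $b$. By radial projection, Lebesgue measure $dv$ on $P$ can be normalized so that
\begin{equation}\label{project}
\int F\,d\nu=\int_PF(v)\|v\|_K^{-n}\,dv
\end{equation}
for all even functions $F\ge0$ that are homogeneous of degree zero. We write $|A|$ for the measure of $A\subset P$ in this normalization. With $f(v)=\|v\|_K^{-m}$ we get
$$N(\eta)^p=\int_P|(v,\eta)|^pf(v)\,dv,\qquad \eta\in\R^n.$$
Taking $\eta=\xi$ shows that $f$ is a probability density. Differentiating at $\eta=\xi$ shows that its barycenter is $\nabla N(\xi)=b$.

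Put $t=n/p\le1$, and let $\kappa=\|v_0\|_K$ be the minimum of $\|\cdot\|_K$ on $P$. The divergence of the field $(v-v_0)\|v\|_K^{1-m}$ has integral zero over $P$, since its flux through a sphere of radius $r$ decays like $r^{-p}$. By convexity of the norm,
\begin{align*}
(n-1)\int_P\|v\|_Kf(v)\,dv&=(m-1)\int_P(\nabla\|v\|_K,v-v_0)f(v)\,dv\\
&\ge(m-1)\int_P(\|v\|_K-\kappa)f(v)\,dv.
\end{align*}
Together with Jensen's inequality this gives
\begin{equation}\label{mean}
\|b\|_K\le\int_P\|v\|_Kf(v)\,dv\le(1+t)\kappa.
\end{equation}
So the convex set $A=\{v\in P:\|v\|_K\le(1+2t)\kappa\}$ contains $b$. By Markov's inequality applied to $\|v\|_K-\kappa$, it satisfies $\int_Af\ge1/2$. Since $f\le\kappa^{-m}$ and $2tm\le4n$,
$$|A|\ge\kappa^m/2,\qquad f\ge e^{-4n}\kappa^{-m}\quad\text{on }A.$$

Let $a$ be the centroid of $A$, and let $z=(a+w)/2$ with $w\in A$. Then $z$ is the centroid of the set $(A+w)/2\subset A$, whose measure is at least $2^{-n}\kappa^m$. By Jensen's inequality, for every $\eta$,
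$$|(z,\eta)|^p\le2^n\kappa^{-m}\int_A|(v,\eta)|^p\,dv\le(2e^4)^nN(\eta)^p.$$
Thus $N^*(z)\le(2e^4)^t\le1+110t$.

Now let $y=(220b+z)/221\in A$. Since $N^*(y)\ge(y,\xi)=1$,
$$220\,(b,\xi_y)=221N^*(y)-(z,\xi_y)\ge220-110t.$$
Hence $(b,\xi_y)^p\ge(1-t/2)^p\ge2^{-n}$. As $w$ runs over $A$, the points $y$ fill a set of measure $442^{1-n}|A|\ge442^{-n}\kappa^m$, on which $\|y\|_K\le3\kappa$. By \eqref{project},
$$\Phi(b)\ge(2\cdot442\cdot3)^{-n}\kappa^p\ge e^{-8n}\kappa^p.$$
Finally, $\|b\|_K^p\le e^n\kappa^p$ by \eqref{mean}, and \eqref{claim} follows.
\end{proof}

We now prove matching lower bounds. While $p$ is a small multiple of $n$, the cross-polytope is enough.

\begin{Lem}\label{lowmiddle}
If $2\le p\le n/20$, then $V(n,p)\ge c\cdot1.02^n$.
\end{Lem}

\begin{proof}
Let $K$ be the unit ball of $\ell_1^n$, and let $Y$ have independent coordinates with density $e^{-|t|}/2$. We use two standard representations of $Y$.

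First, $Y$ has the law of $TX_K$, where $T$ is an independent gamma variable with parameter $n+1$. Here $\|T\|_p\le\|T\|_{\lceil p\rceil}\le n+p+1$. Second, the coordinates of $Y$ have the law of $\sqrt{2E_i}\,G_i$, with independent exponential variables $E_i$ of mean one. So Jensen's inequality gives $\|(Y,\xi)\|_p\ge\sqrt2\|g\|_p$ for $|\xi|=1$. By \eqref{stirling}, \eqref{Delta} and \eqref{ball},
$$V(n,p)\ge n^{n/2}\vol(B)\,\frac{n!}{2^n}\Big(\frac{\sqrt2}{n+p+1}\Big)^n\ge c\Big(\frac{\sqrt{\pi/e}}{1.05}\Big)^n\ge c\cdot1.02^n.\qedhere$$
\end{proof}

For larger $p$ we perturb the ball by ripples whose wavelength is a small multiple of $m^{-1/2}$. Such ripples affect the volume, while the kernel $|(\theta,\xi)|^p$ averages them out.

Let $u$ be a positive even smooth function on the sphere, and define $K$ by $\rho_K^m=u$. The body $K$ is convex provided that
\begin{equation}\label{convex}
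(\ln u)''\le m\quad\text{along every great circle traversed with unit speed.}
\end{equation}
Indeed, $h=u^{-1/m}$ then satisfies $h''+h\ge0$, so all two-dimensional central sections of $K$ are convex. With $s=n/m$, formula \eqref{polar} becomes
\begin{equation}\label{ripple}
\Delta_p(K,B)=\frac np\Big(\min_\xi\ln M(\xi)-\frac1s\ln\int u^s\,d\sigma\Big),
\end{equation}
where
$$M(\xi)=\frac{\int u(\theta)|(\theta,\xi)|^p\,d\sigma(\theta)}{\int|(\theta,\xi)|^p\,d\sigma(\theta)}.$$

\begin{Thm}\label{lowlarge}
i) There are absolute constants $n_0$ and $c>0$ such that $\ln V(n,p)\ge cn^2/p$ whenever $n\ge n_0$ and $p\ge n/20$.

ii) For every $n\ge2$ we have $\liminf_{p\to\infty}p\ln V(n,p)>0$.
\end{Thm}

\begin{proof}
Let $\lambda\ge2$ be a number to be chosen later, and put $\eps=1/(2\lambda^2)$ and $\eta=e^{-\lambda^2/4}$.

i) Define
$$H(x)=\exp\Big(\eps\sum_{i=1}^n\cos\lambda x_i\Big),\qquad u(\theta)=H(\sqrt m\,\theta).$$
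Along a great circle $|(\ln u)''|\le\eps\lambda^2m+\eps\lambda\sqrt{mn}\le m$, so \eqref{convex} holds.

For $\xi\in S^{n-1}$ put $Y=\sqrt p\,\xi+G$ and $W=(G,\xi)$. The function $\ln H$ is $\sqrt n$-Lipschitz, and
$$\big||Y|-\sqrt m\big|\le\frac{\big||Y|^2-m\big|}{\sqrt m}=\frac{\big|2\sqrt p\,W+|G|^2-n\big|}{\sqrt m}.$$
Therefore
\begin{equation}\label{lip}
\big|\ln u(Y/|Y|)-\ln H(Y)\big|\le2\sqrt n\,|W|+\big||G|^2-n\big|.
\end{equation}
Let $I(a)$ be the mean of $e^{a\cos t}$ over a period, so that $1+a^2/4\le I(a)\le e^{a^2/4}$. Expanding $e^{a\cos t}$ in a Fourier series, we see that
\begin{equation}\label{average}
\E\big[g^je^{a\cos\lambda(y+g)}\big]=I(a)\,\E g^j+O(\eta),\qquad 0\le j\le4,
\end{equation}
uniformly in $0\le a\le1$ and $y\in\R$.

First we estimate the volume term in \eqref{ripple}. We have $s\le s_0:=20/21$. Let $\xi$ be uniformly distributed and independent of $G$. By Chebyshev's inequality, the event
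$$\big\{|W|\le2,\ \big||G|^2-n\big|\le3\sqrt n\big\}$$
has probability at least $1/2$. It is invariant under simultaneous rotations of $\xi$ and $G$, so conditionally on it $Y/|Y|$ is uniformly distributed. By \eqref{lip} and \eqref{average},
$$\int u^{s_0}d\sigma\le2e^{7\sqrt n}\,\E H(Y)^{s_0}\le2e^{7\sqrt n}\big(I(s_0\eps)+C\eta\big)^n.$$
By H\"older's inequality,
\begin{equation}\label{volume}
\frac1s\ln\int u^sd\sigma\le\frac1{s_0}\ln\int u^{s_0}d\sigma\le n\Big(\frac{s_0\eps^2}4+C\eta\Big)+C\sqrt n.
\end{equation}

Next fix $\xi$. We have $M(\xi)=\E\big[u(G/|G|)\,|W|^p\big]/\E|g|^p$. Shifting the Gaussian measure by $\sqrt p\,\xi$ gives
$$M(\xi)=\frac{(p/e)^{p/2}}{\E|g|^p}\,\E\Big[u(Y/|Y|)\,\big|1+W/\sqrt p\,\big|^pe^{-\sqrt p\,W}\Big].$$
The factor in front is at least $c$ by Stirling's formula. Also $|1+W/\sqrt p|^pe^{-\sqrt p\,W}\ge e^{-W^2}$ when $|W|\le\sqrt p/2$.

Pass to the probability measure with density $H(Y)/\E H(Y)$. Under it the coordinates of $G$ remain independent. By \eqref{average} they have means $O(\eta)$, second moments $1+O(\eta)$ and bounded fourth moments. So, with probability at least $1/2$ under this measure,
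$$|W|\le C(\eta\sqrt n+1),\qquad\big||G|^2-n\big|\le C(\eta n+\sqrt n).$$
If $\lambda$ and $n$ are large, the first bound is less than $\sqrt p/2$, because $p\ge n/20$. Using \eqref{lip} and \eqref{average} we obtain
\begin{align*}
\ln M(\xi)&\ge\ln\E H(Y)-C(\eta n+\sqrt n)\\
&\ge n\big(\ln(1+\eps^2/4)-C\eta\big)-C\sqrt n.
\end{align*}
Together with \eqref{ripple} and \eqref{volume} this gives
$$\Delta_p(K,B)\ge\frac{n^2}p\Big(\frac{\eps^2}{84}-\frac{\eps^4}{32}-C\eta-\frac C{\sqrt n}\Big).$$
Since $\eta=o(\eps^2)$ as $\lambda\to\infty$, we can fix $\lambda$, and then $n_0$, so that the expression in parentheses is at least $\eps^2/100$.

ii) Fix $n$ and a nonzero even smooth function $\chi:\R\to[0,1]$ supported in $[-\frac12,\frac12]$. Put
$$u=1+\eps w,\qquad w(\theta)=\chi(\theta_1)\cos(\lambda\sqrt m\,\theta_1).$$
We let $p\to\infty$ with $\lambda$ fixed. Then $(\ln u)''\le u''/u\le(4/7+o(1))m$, so \eqref{convex} holds for large $p$.

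Since $s\to0$ and $\ln(1+t)\le t-t^2/4$ for $|t|<1$, the Riemann--Lebesgue lemma gives
$$\frac1s\ln\int u^sd\sigma=\int\ln u\,d\sigma+o(1)\le-b_n\eps^2+o(1),$$
where $b_n=\frac18\int\chi(\theta_1)^2d\sigma>0$.

As $w$ is even, $M(\xi)=1+\eps\,\E w(\Theta)$, where $\Theta$ has density proportional to $(\theta,\xi)_+^p$. The vector $\Theta$ is distributed as the direction of $R_{p+1}\xi+G'$, with $G'$ an independent standard Gaussian vector in $\xi^\perp$. Hence $\sqrt m(\Theta-\xi)$ converges in law to $G'$. By rotation invariance and the locally uniform convergence of characteristic functions,
$$\E w(\Theta)=\chi(\xi_1)\cos(\lambda\sqrt m\,\xi_1)\,e^{-\lambda^2(1-\xi_1^2)/2}+o(1)$$
uniformly in $\xi$. The main term is at most $\eta$ in absolute value. So \eqref{ripple} gives
$$\liminf_{p\to\infty}p\,\Delta_p(K,B)\ge n(b_n\eps^2-2\eps\eta),$$
which is positive if $\lambda$ is large enough.
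\end{proof}

\section{Volume estimates for all $p>-1$.}

What remains for the lower bound is a bounded set of pairs $(n,p)$ away from the line $n+p=3$. There the known counterexamples suffice.

\begin{Lem}\label{compact}
Let $n\ge2$, and let $J\subset[-1,\infty)$ be a compact interval on which $n+p>3$. Then $\ln V(n,p)$ is bounded below by a positive constant on $J\setminus\{-1\}$.
\end{Lem}

\begin{proof}
Fix convex bodies $K$ and $L$. Their parallel section functions are uniformly bounded, have uniformly bounded supports, and are equicontinuous at zero. Hence $\Delta_p(K,L)$ is continuous in $p>-1$. Moreover, as $p\to-1$,
$$\frac{p+1}2\int_K|(x,\xi)|^pdx\longrightarrow\vol_{n-1}(K\cap\xi^\perp)$$
uniformly in $\xi\in S^{n-1}$, and likewise for $L$. By \eqref{polar}, $\Delta_p(K,L)$ extends continuously to $p=-1$, with
$$\Delta_{-1}(K,L)=(n-1)\ln\frac{\vol(K)}{\vol(L)}+n\min_\xi\ln\frac{\vol_{n-1}(L\cap\xi^\perp)}{\vol_{n-1}(K\cap\xi^\perp)}.$$

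For every $p\in J$ there is a pair of convex bodies with $\Delta_p(K,L)>0$. If $p>-1$, this is the result of \cite{L}, \cite{GZ}, \cite{YY} stated in the Introduction. If $p=-1$, then $n\ge5$, and we take a counterexample to the Busemann--Petty problem (see \cite{GKS}): no central section of $K$ is larger than the corresponding section of $L$, while $\vol(K)>\vol(L)$. The lemma now follows from \eqref{Delta} and the compactness of $J$.
\end{proof}

\begin{Thm}\label{main}
There are absolute constants $c,C>0$ such that \eqref{result} holds for all $n\ge2$ and all $p>-1$.
\end{Thm}

\begin{proof}
Clearly $1\le V(n,p)\le V^*(n,p)$. If $m\le3$, every convex body embeds in $L_p$, and Lemma \ref{compare} with $D=K$ gives $V^*(n,p)=1$. If $3<m\le3+\eps_0$, then $n\le4$, and \eqref{result} follows from Theorems \ref{upcrit} and \ref{lowcrit}.

Let $m\ge3+\eps_0$. Then $(m-3)/m$ lies between two positive absolute constants, so we must prove
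$$c\,n^2/m\le\ln V(n,p)\le\ln V^*(n,p)\le C\,n^2/m.$$
The upper bound follows from Theorem \ref{upsmall} and the boundedness of $L_K$ if $p\le2$, from \eqref{upmiddle} if $2\le p\le n$, and from Theorem \ref{uplarge} if $p\ge n$.

When $n$ exceeds a suitable absolute constant, the lower bound follows from Theorem \ref{lowsmall} if $p\le2$, from Lemma \ref{lowmiddle} if $2\le p\le n/20$, and from Theorem \ref{lowlarge}\,i) if $p\ge n/20$. In each of the finitely many remaining dimensions, Theorem \ref{lowlarge}\,ii) gives the lower bound for large $p$, and Lemma \ref{compact} gives it for the other values of $p$.
\end{proof}

\begin{thebibliography}{KKYY}

\bibitem[B1]{B1} K.~Ball, {\it Cube slicing in $\R^n$}, Proc. Amer. Math. Soc. {\bf 97} (1986), 465--473.

\bibitem[B2]{B2} K.~Ball, {\it Some remarks on the geometry of convex sets}, Lecture Notes in Math. {\bf 1317}, Springer, 1988, 224--231.

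\bibitem[BL]{BL} I.~B\'ar\'any and D.~G.~Larman, {\it Convex bodies, economic cap coverings, random polytopes}, Mathematika {\bf 35} (1988), 274--291.

\bibitem[BKK]{BKK} S.~Bobkov, B.~Klartag and A.~Koldobsky, {\it Estimates for moments of general measures on convex bodies}, Proc. Amer. Math. Soc. {\bf 146} (2018); arXiv:1712.05949.

\bibitem[BGVV]{BGVV} S.~Brazitikos, A.~Giannopoulos, P.~Valettas and B.-H.~Vritsiou, {\it Geometry of isotropic convex bodies}, Amer. Math. Soc., 2014.

\bibitem[CGT]{CGT} G.~Chasapis, K.~Gurushankar and T.~Tkocz, {\it Sharp bounds on $p$-norms for sums of independent uniform random variables, $0<p<1$}, J. Anal. Math. {\bf 149} (2023); arXiv:2105.14079.

\bibitem[CKT]{CKT} G.~Chasapis, H.~K\"onig and T.~Tkocz, {\it From Ball's cube slicing inequality to Khinchin-type inequalities for negative moments}, J. Funct. Anal. {\bf 281} (2021), 109185.

\bibitem[GKS]{GKS} R.~J.~Gardner, A.~Koldobsky and T.~Schlumprecht, {\it An analytic solution to the Busemann--Petty problem on sections of convex bodies}, Ann. of Math. {\bf 149} (1999), 691--703.

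\bibitem[GZ]{GZ} E.~Grinberg and G.~Zhang, {\it Convolutions, transforms, and convex bodies}, Proc. London Math. Soc. {\bf 78} (1999), 77--115.

\bibitem[KKYY]{KKYY} N.~J.~Kalton, A.~Koldobsky, V.~Yaskin and M.~Yaskina, {\it The geometry of $L_0$}, Canad. J. Math. {\bf 59} (2007), 1029--1049.

\bibitem[KM]{KM} C.~Kipp and E.~Milman, {\it A simple proof of the Slicing Theorem via Gaussian transport}, arXiv:2611.41211.

\bibitem[Kl]{Kl} B.~Klartag, {\it On convex perturbations with a bounded isotropic constant}, Geom. Funct. Anal. {\bf 16} (2006), 1274--1290.

\bibitem[KL]{KL} B.~Klartag and J.~Lehec, {\it Affirmative resolution of Bourgain's slicing problem using Guan's bound}, Geom. Funct. Anal. {\bf 35} (2025).

\bibitem[K]{K} A.~Koldobsky, {\it Fourier analysis in convex geometry}, Amer. Math. Soc., 2005.

\bibitem[KPZ]{KPZ} A.~Koldobsky, G.~Paouris and A.~Zvavitch, {\it Measure comparison and distance inequalities for convex bodies}, Indiana Univ. Math. J. {\bf 71} (2022); arXiv:1912.00880.

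\bibitem[LO]{LO} R.~Lata{\l}a and K.~Oleszkiewicz, {\it A note on sums of independent uniformly distributed random variables}, Colloq. Math. {\bf 68} (1995), 197--206.

\bibitem[L]{L} E.~Lutwak, {\it Centroid bodies and dual mixed volumes}, Proc. London Math. Soc. {\bf 60} (1990), 365--391.

\bibitem[LYZ]{LYZ} E.~Lutwak, D.~Yang and G.~Zhang, {\it $L_p$ affine isoperimetric inequalities}, J. Differential Geom. {\bf 56} (2000), 111--132.

\bibitem[MP]{MP} V.~D.~Milman and A.~Pajor, {\it Isotropic position and inertia ellipsoids and zonoids of the unit ball of a normed $n$-dimensional space}, Lecture Notes in Math. {\bf 1376}, Springer, 1989, 64--104.

\bibitem[P]{P} G.~Paouris, {\it Concentration of mass on convex bodies}, Geom. Funct. Anal. {\bf 16} (2006), 1021--1049.

\bibitem[YY]{YY} V.~Yaskin and M.~Yaskina, {\it Centroid bodies and comparison of volumes}, Indiana Univ. Math. J. {\bf 55} (2006); preprint version: {\it Centroids and comparison of volumes}, arXiv:math/0503290.

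\bibitem[Z]{Z} G.~Zhang, {\it A positive solution to the Busemann--Petty problem in $\R^4$}, Ann. of Math. {\bf 149} (1999), 535--543.

\end{thebibliography}

\end{document}
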